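\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\pc}{\operatorname{pc}}
\newcommand{\cc}{\operatorname{cc}}

\title[Sharp covers missing one color]{Sharp Path and Cycle Covers Missing One Color in Multicolored Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s and Gy\'arf\'as asked how many paths of a single color are needed to cover a 2-edge-colored $K_n$. The sharp bounds, $\lfloor\sqrt n\rfloor$ for paths and $\lceil\sqrt n\rceil$ for cycles, were found recently. We treat any number $r\ge3$ of colors, where the cover consists of monochromatic pieces and has to miss some color. Only the order $\Theta(n^{1/r})$ was known. We prove that, for all large $n$, the worst-case numbers of paths and cycles are within one of $\lfloor n^{1/r}\rfloor+2r-4$ and $\lceil n^{1/r}\rceil+2r-4$, respectively. These values are exact for a set of $n$ of lower density at least $1-2/r$. For three colors we determine both numbers for almost all $n$.
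\end{abstract}

\maketitle

\section{Introduction}

Two monochromatic paths suffice to cover a 2-edge-colored complete graph, by an observation of Gerencs\'er and Gy\'arf\'as~\cite{GG}. Bessy and Thomass\'e~\cite{BT} proved that a red cycle and a blue cycle even partition it. With $r$ colors, Erd\H{o}s, Gy\'arf\'as, and Pyber~\cite{EGP} showed that the number of monochromatic cycles needed is still independent of the order of the graph.

This independence is lost as soon as the cover has to give up a color. In 1995, Erd\H{o}s and Gy\'arf\'as~\cite{EG} covered every 2-edge-colored $K_n$ by $2\sqrt n$ paths of one color and conjectured that the factor $2$ can be removed. Pokrovskiy, Versteegen, and Williams~\cite{PVW} confirmed this for large $n$, and Chen and Chen~\cite{CC} for all $n$. Liu, Teodomiro, and Yang~\cite{LTY} then found the sharp bound for cycles.

\begin{theorem}[\cite{PVW,CC,LTY}]\label{thm:two}
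Every 2-edge-colored $K_n$ can be covered by $\floor{\sqrt n}$ paths of one color, and by $\ceil{\sqrt n}$ cycles of one color.
\end{theorem}

The multicolor problem was introduced by Eugster and Mousset~\cite{EM}. They proved that if only $s<r$ of the $r$ colors may appear in the cover, then the worst case requires $\Theta(n^{1/\chi})$ monochromatic paths or cycles, where $\chi=\max\{1,2+2s-r\}$. As far as we know, the leading constant has not been determined in any case with $\chi\ge2$ other than that of Theorem~\ref{thm:two}.

We consider the case $s=r-1$ for every $r$. Let $\pc_r(n)$ be the least $K$ such that, for every $r$-edge-coloring of $K_n$, there is a color $i$ for which the vertices can be covered by at most $K$ monochromatic paths, none of color $i$. Define $\cc_r(n)$ in the same way with cycles. The members of a cover may intersect. Single vertices and single edges count as cycles, and a single vertex may be used whichever color is omitted. Our main result gives both the leading constant and the additive term.

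\begin{theorem}\label{thm:main}
Let $r\ge3$ and $\varepsilon>0$. For all sufficiently large $n$, both $\pc_r(n)$ and $\cc_r(n)-1$ lie between
\[
 \floor{n^{1/r}-\frac2r-\varepsilon}+2r-4
 \qquad\text{and}\qquad
 \floor{n^{1/r}+\varepsilon}+2r-4 .
\]
In particular, if the fractional part of $n^{1/r}$ lies in $[2/r+\varepsilon,\,1-\varepsilon)$, then
\[
 \pc_r(n)=\floor{n^{1/r}}+2r-4,\qquad
 \cc_r(n)=\ceil{n^{1/r}}+2r-4 .
\]
\end{theorem}

For small $\varepsilon$ the two bounds differ by at most one. Putting $r=2$ in the last two formulas gives the bounds of Theorem~\ref{thm:two}. For $r\ge4$ we do not decide between the two possible values when the fractional part is outside the stated interval. For $r=3$ we also locate the jump, and so obtain the exact answer for almost all $n$.

\begin{theorem}\label{thm:three}
Both $\pc_3(n)$ and $\cc_3(n)-1$ are of the form $\floor{n^{1/3}-\frac13+o(1)}+2$.
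\end{theorem}

The main term comes from a layered coloring of the kind used in~\cite{EG,EM}. Take disjoint sets $C_1,\ldots,C_r$ with $|C_i|=K^i$, and give an edge the color $i$ if $C_i$ is the first set that it meets. A path of a color other than $i$ has at most $K^{i-1}+1$ vertices in $C_i$, and at most one when $i=1$. So about $K\sim n^{1/r}$ paths are needed whichever color is omitted. This coloring is not extremal. In Appendix~\ref{app:lower} we improve it by giving each color $c$ separate components at the layers before $C_c$.

Here is an outline of the upper bound. A greedy argument shows that a nearly extremal coloring has layers $H_1,\ldots,H_r$ resembling those above. We classify all vertices by their colored degrees into the layers. For each omitted color $i$, a bounded number of cycles covers everything outside a set $N_i$ that contains almost all of $H_i$. Each further cycle, of color $i-1$, then uses $N_{i-1}$ to cover a block of $N_i$ without waste. The number of cycles spent in the first stage depends on $i$. The key point is that the exceptional vertices responsible for them compete for the same edges, so the sum of these numbers over all $i$ can be bounded almost exactly.

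\section{Bipartite tools}

We use three classical results.

\begin{theorem}\label{thm:classic}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \textup{(Erd\H{o}s and Gallai~\cite{EGa})} If $\ell\ge2$, a graph on $N$ vertices with no cycle longer than $\ell$ has at most $\ell N/2$ edges.
\item \textup{(P\'osa~\cite{Po})} A graph on $N\ge3$ vertices is Hamiltonian if, for each $1\le k\le N/2$, fewer than $k$ vertices have degree at most $k$.
\item \textup{(Moon and Moser~\cite{MM})} A bipartite graph with two classes of size $N\ge2$ is Hamiltonian if, for each $1\le k\le N/2$, each class has fewer than $k$ vertices of degree at most $k$.
\end{enumerate}
\end{theorem}

In an edge-colored graph, $d_c(v,Y)$ is the number of edges of color $c$ from $v$ to $Y$, and $e_c(H,Y)=\sum_{v\in H}d_c(v,Y)$. The sets $H$ and $Y$ may intersect.

\begin{lemma}\label{lem:edges}
Let $g\ge1$. If every cycle of color $c$ has at most $g$ vertices in $H$, then $e_c(H,Y)\le g(|H|+|Y|)$ for every set $Y$.
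\end{lemma}

\begin{proof}
The bipartite graph of color $c$ between $H\setminus Y$ and $Y$ has no cycle longer than $2g$, so it has at most $g|H\cup Y|$ edges by Theorem~\ref{thm:classic}(i). Inside $H\cap Y$ there are at most $g|H\cap Y|/2$ edges of color $c$. For $g\ge2$ this follows from the same theorem, and for $g=1$ there are none, because an edge is a cycle. The latter edges are counted twice in $e_c(H,Y)$ and the former once.
\end{proof}

The next lemma uses the common-neighborhood argument of Erd\H{o}s, Gy\'arf\'as, and Pyber~\cite{EGP}.

\begin{lemma}\label{lem:paths}
Let $G[A,B]$ be bipartite with $d(a)\ge\alpha|B|$ for all $a\in A$, where $0<\alpha\le1$, and put $s=\ceil{2/\alpha}$. If $|B|>s^2|A|$, then $A$ is covered by fewer than $s$ disjoint paths, all of whose ends lie in $B$.
\end{lemma}

\begin{proof}
Join two vertices of $A$ if they have at least $2|A|$ common neighbors. This auxiliary graph has no independent $s$-set, since the neighborhoods of such a set would cover at least $2|B|-s^2|A|>|B|$ vertices. Partition it into as few paths as possible. Their first vertices are independent, so there are fewer than $s$ paths. Now insert a common neighbor between consecutive vertices and attach a neighbor at each end. There are at most $2|A|$ choices to make, each with at least $2|A|$ candidates, so the chosen vertices can be distinct.
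\end{proof}

Covers of one class of a colored bipartite graph were studied by Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy, and Szemer\'edi~\cite{GRSS}. We need a version with just one cycle per color, in which a few edges may be missing.

\begin{lemma}\label{lem:oneside}
For every $m\ge1$ there is $\delta_m>0$ with the following property. Let $G[A,B]$ be an $m$-edge-colored bipartite graph with $|A|\le\delta_m|B|$ and $d(a)\ge(1-\delta_m)|B|$ for all $a\in A$. Then $A$ is covered by at most $m$ monochromatic cycles.
\end{lemma}

\begin{proof}
Put $\delta_m=(2m)^{-4m^2}/(17m^2)$. Start with $S=B$ and no marked vertices. Suppose that some color $c$ has been used as a mark fewer than $4m$ times, and that some unmarked $a\in A$ has $d_c(a,S)\ge|S|/(2m)$. Then mark $a$ with $c$, and replace $S$ by the set of its neighbors of color $c$ in $S$.

This stops after at most $4m^2$ steps, so finally $|S|\ge17m^2\delta_m|B|\ge17m^2|A|$. Every marked vertex is complete to $S$ in the color of its mark. Every unmarked vertex $a$ is adjacent to at least half of $S$, so $d_c(a,S)\ge|S|/(2m)$ for some $c$. Assign $a$ to such a color $c$, which must have been used as a mark $4m$ times.

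Consider a color used as a mark $q\ge1$ times. By Lemma~\ref{lem:paths}, the vertices assigned to it, if any, lie on fewer than $4m=q$ disjoint paths of that color with ends in $S$. Add unused vertices of $S$ as trivial paths until there are exactly $q$ paths. The $q$ marked vertices join them into one cycle.
\end{proof}

The last tool plays the role of the packing lemmas in~\cite{PVW,LTY}.

\begin{lemma}\label{lem:packing}
Let $0<\alpha\le1/2$ and let $N$ be sufficiently large. Let $G[A,B]$ be bipartite, with $|A|=N\le|B|\le N^3$ and at most $\alpha|A||B|/20$ nonedges. Suppose that every vertex is adjacent to at least an $\alpha$-fraction of the opposite class. Then $B$ is covered by $\ceil{|B|/N}$ cycles.
\end{lemma}

\begin{proof}
Call a vertex poor if it is adjacent to less than three quarters of the opposite class. At most an $\alpha/5$-fraction of each class is poor. Order $B$ at random and cover it by $\ceil{|B|/N}$ intervals of length $N$ in fixed positions. Each interval $I$ is a uniformly random $N$-subset of $B$. By Hoeffding's inequality~\cite{Ho}, for a fixed $S\subseteq B$ the proportions $|S\cap I|/N$ and $|S|/|B|$ differ by more than $\alpha/4$ with probability at most $2e^{-\alpha^2N/8}$. We can therefore choose the order so that this happens for no interval when $S$ is the neighborhood of a vertex of $A$ or the set of poor vertices of $B$.

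Every $G[A,I]$ now has minimum degree greater than $\alpha N/2$, and each of its classes has fewer than $\alpha N/2$ vertices of degree at most $N/2$. It is Hamiltonian by Theorem~\ref{thm:classic}(iii).
\end{proof}

\section{Structure of a nearly extremal coloring}\label{sec:structure}

Fix $r\ge3$. Call an $r$-edge-coloring of a complete graph \emph{$K$-bad} if it has no cover by at most $K$ monochromatic cycles that misses a color. The upper bounds follow from the next statement.

\begin{proposition}\label{prop:upper}
As $K\to\infty$, every $K$-bad coloring has at least $K^r-(2r(r-2)+o(1))K^{r-1}$ vertices. If $r=3$, it has at least $K^3-(5+o(1))K^2$ vertices.
\end{proposition}

Until this is proved, we consider a $K$-bad coloring on a set $V$ of $n$ vertices, and we may assume that $n\le K^r$. For $L\subseteq V$, let $g_i(L)$ be the largest number of vertices of $L$ on a monochromatic cycle not of color $i$.

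\begin{lemma}\label{lem:layers}
After renaming the colors, there are disjoint sets $H_1,\ldots,H_r$ with
\[
 |H_i|=(1+o(1))K^i,\qquad g_i(H_i)\le(1+o(1))K^{i-1}.
\]
\end{lemma}

\begin{proof}
For each color $i$ put $L^i_0=V$, and obtain $L^i_{t+1}$ from $L^i_t$ by deleting $g_i(L^i_t)$ vertices that lie on one monochromatic cycle not of color $i$. The sets $L^i_t$ are nonempty for $t\le K$, and $g_i(L^i_t)$ is nonincreasing in $t$.

Put $w=\floor{K/\log K}$, and call a nonempty set $L$ \emph{$i$-resistant} if $g_i(L)\le|L|(\log n)/w$. Such a set satisfies $|L|\ge K^{1-o(1)}g_i(L)\ge K^{1-o(1)}$. Among any $w$ consecutive sets $L^i_t$ with $t<K$, one is $i$-resistant. Otherwise the next set would have fewer than $ne^{-\log n}=1$ vertices.

Let $L$ be $i$-resistant and $L'$ be $j$-resistant, where $i\ne j$ and $|L|\le|L'|$. Apply Lemma~\ref{lem:edges} to $L$ in every color other than $i$, and then to $L'$ in color $i$. This gives
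\[
 (1-o(1))|L||L'|\le e_i(L,L')\le g_j(L')(|L|+|L'|).
\]
Hence $|L|\le3g_j(L')=o(|L'|)$, and the same inequality now yields
\begin{equation}\label{eq:compare}
 g_j(L')\ge(1-o(1))|L|.
\end{equation}
In particular $|L'|\ge K^{1-o(1)}|L|$. Since $n\le K^r$, whenever we choose one resistant set for each color, the $j$th smallest of them has size $K^{j+o(1)}$.

Choose $i$-resistant sets $L^i_{s_i}$ and $L^i_{t_i}$ with $s_i<w$ and $K-w\le t_i<K$. Put $\ell_i=|L^i_{s_i}|$ and $h_i=g_i(L^i_{t_i})$, and name the colors so that $\ell_i=K^{i+o(1)}$. We also have $|L^i_{t_i}|=K^{\sigma(i)+o(1)}$ for a permutation $\sigma$. As $\sigma(i)\le i$ for all $i$, it is the identity. Thus \eqref{eq:compare} and monotonicity give
\[
 h_{i+1}\ge(1-o(1))\ell_i,\qquad \ell_i\ge(t_i-s_i)h_i=(1-o(1))Kh_i .
\]
Together with $h_1\ge1$ and $\ell_r\le K^r$, these force $\ell_i=(1+o(1))K^i$ and $h_i=(1+o(1))K^{i-1}$. Consequently
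\[
 \sum_{s_i\le t<t_i}\bigl(g_i(L^i_t)-h_i\bigr)\le\ell_i-(t_i-s_i)h_i\le\eta^2K^i
\]
for some positive $\eta=o(1)$. For $u=s_i+\ceil{\eta K}$ we get $g_i(L^i_u)\le h_i+\eta K^{i-1}$ and $\ell_i\ge|L^i_u|\ge(t_i-u)h_i$. Let $H_i$ be $L^i_u$ with $H_1\cup\cdots\cup H_{i-1}$ removed.
\end{proof}

\begin{lemma}\label{lem:typical}
Fix $\gamma>0$ and $j\in[r]$.
\begin{enumerate}[label=(\roman*)]
\item Only $O(K^{j-1})$ vertices $v\in V$ have $d_j(v,H_j)<(1-\gamma)|H_j|$.
\item For $m\ge j$, only $O(K^{j-1})$ vertices $v\in H_j$ have $d_j(v,H_m)<(1-\gamma)|H_m|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:edges},
\begin{equation}\label{eq:area}
 e_c(H_j,Y)\le(1+o(1))K^{j-1}(|H_j|+|Y|)\qquad(c\ne j,\ Y\subseteq V).
\end{equation}
If $Y$ is the set in (i), the left sides sum to at least $(\gamma|H_j|-1)|Y|$, which proves (i). For (ii), take $Y=H_m$.
\end{proof}

Fix $\delta>0$, sufficiently small in terms of $r$. From now on $K$ is large in terms of $\delta$. The constant in a term $O(\delta)$ depends only on $r$, while other implicit constants may also depend on $\delta$. Define
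\begin{gather*}
 D_{c,j}=\{v\in V:d_c(v,H_j)\ge\delta|H_j|\},\qquad A_j=V\setminus D_{j,j},\\
 W_i=V\setminus\bigcup_{c\ne i}D_{c,r},\qquad
 N_i=(W_i\cap A_{i+1}\cap D_{i,i+1})\setminus A_{i-1},
\end{gather*}
with the conventions $A_0=\varnothing$ and $A_{r+1}=D_{r,r+1}=V$. Every vertex lies in some $D_{c,r}$. So the sets $W_i$ are disjoint, and hence so are the sets $N_i$. By Lemma~\ref{lem:typical},
\begin{equation}\label{eq:sizes}
 |A_j|=O(K^{j-1}),\quad |D_{c,j}|=O(K^{j-1})\ \ (c\ne j),\quad |H_j\setminus N_j|=O(K^{j-1}).
\end{equation}
Finally, put
\[
 x_i=\sum_{j\in[r]\setminus\{i,i+1\}}\frac{|W_i\cap A_j|}{K^{j-1}},\qquad
 y_i=\sum_{c\le i-2}\frac{|D_{c,i}|}{K^{i-1}} .
\]
When color $i$ is omitted, $x_i$ will measure the extra cycles that exceptional vertices cost, and $y_i$ the cycles that they save. Both are $O(1)$.

\begin{lemma}\label{lem:balance}
We have $|A_j|\le(r-1+O(\delta))K^{j-1}$ for all $j$, and
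\[
 \sum_{i=1}^r(x_i-y_i)\le\binom r2+O(\delta).
\]
\end{lemma}

\begin{proof}
Every vertex of $A_j$ sends at least $(1-\delta)|H_j|-1$ edges to $H_j$ in colors other than $j$. So \eqref{eq:area} and \eqref{eq:sizes} give the first bound.

For $j\ge2$ we count the edges between $A_j$ and $H_j$ more carefully. Color $j$ contributes at most $\delta|A_j||H_j|$. A color $c\le j-2$ contributes at most $(|D_{c,j}|+\delta|A_j|)|H_j|$. Each of the other $r-j+1$ colors contributes at most $(1+o(1))K^{j-1}|H_j|$. Therefore
\[
 |A_j|\le(r-j+1+y_j+O(\delta))K^{j-1}.
\]
The set $W_{j-1}\cap A_j$ contains $N_{j-1}$, so it has at least $(1-o(1))K^{j-1}$ vertices. It follows that
\begin{equation}\label{eq:level}
 \sum_{i\notin\{j-1,j\}}\frac{|W_i\cap A_j|}{K^{j-1}}\le r-j+y_j+O(\delta).
\end{equation}
For $j=1$ the same inequality follows from the first bound. Now sum \eqref{eq:level} over $j$.
\end{proof}

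The next lemma lets a single cycle of color $c$ work in all the layers $H_c,\ldots,H_r$ at once. For $c<r$ put $F_c=\bigcup_{j>c}D_{c,j}$.

\begin{lemma}\label{lem:maincycle}
Let $c<r$, let $B\subseteq D_{c,c}$ with $|B|\le(1-\delta)K^c$, and for $j>c$ let $H_j'\subseteq H_j$ with $|H_j'|=(1-o(1))K^j$. Then some cycle of color $c$ contains $B\cup F_c$ and, for every $j\ge c+2$, at least $|D_{c,j}|-O(K^{j-2})$ vertices of $H_j'$.
\end{lemma}

\begin{proof}
Put $m=r\ceil{4/\delta}$. By Lemma~\ref{lem:typical}(ii), there is a set $Q\subseteq H_c$ of $m$ vertices $v$ with $d_c(v,H_j)\ge(1-\delta/(10m))|H_j|$ for all $j>c$. Note that $Q\subseteq F_c$. For $j>c$, let $S_j$ consist of the vertices of $H_j'\setminus(B\cup F_c)$ that are complete to $Q$ in color $c$. We have $|H_j\cap D_{c,j'}|=O(K^{j-1})$ for all $j'>c$, by \eqref{eq:sizes} if $j'\le j$ and by Lemma~\ref{lem:typical}(ii) if $j'>j$. Hence $|H_j\setminus S_j|\le\delta|H_j|/5$.

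We first put $B\setminus F_c$ on a path. Call a vertex $v$ rich if $d_c(v,H_c)\ge(1-\delta/4)|H_c|$. All but $O(K^{c-1})$ vertices are rich. List $B\setminus F_c$ together with $O(K^{c-1})$ rich vertices of $S_r$, so that the list begins and ends in $S_r$ and one of any two consecutive terms is rich. Between consecutive terms we insert a common neighbor of color $c$ from $(H_c\cap F_c)\setminus Q$, a set of size $(1-o(1))K^c$. The $O(K^{c-1})$ pairs with a term that is not rich have at least $\delta K^c/2$ candidates each, and we serve them first. Every other pair has at least $(1-\delta/2-o(1))K^c$ candidates, which exceeds the total number of pairs. So the choices can be distinct, and we obtain a path $P$ on $O(K^c)$ vertices with ends in $S_r$.

Assign each vertex of $F_c\setminus(Q\cup V(P))$ to the least $j>c$ for which it lies in $D_{c,j}$. There are $O(K^{j-1})$ vertices assigned to $j$, and if $j\ge c+2$ there are at least $|D_{c,j}|-O(K^{j-2})$. Each has at least $\delta|H_j|/2$ neighbors of color $c$ in $S_j\setminus V(P)$. By Lemma~\ref{lem:paths}, they lie on fewer than $\ceil{4/\delta}$ disjoint paths that alternate with $S_j\setminus V(P)$ and end there. These paths have at least as many vertices in $H_j'$ as there are vertices assigned to $j$.

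Including $P$, we have at most $m$ disjoint paths. Add unused vertices of $S_r$ as trivial paths until there are exactly $m$. All ends are complete to $Q$, so the vertices of $Q$ join the paths into the required cycle.
\end{proof}

\section{Proof of the main theorem}

\subsection{Omitting one color}

Write $t^+=\max\{t,0\}$.

\begin{lemma}\label{lem:omit}
There is a constant $C=C(r)\ge1$ with the following property. For every $i$, the set $V\setminus N_i$ is covered by at most
\[
 r-1+x_i+(r-i-1)^++C\delta
\]
monochromatic cycles, none of color $i$. If $i\ge2$, these cycles can be chosen to cover at least $(1+y_i-C\delta)K^{i-1}$ vertices of $N_i$ as well.
\end{lemma}

\begin{proof}
We take cycles of five kinds.

(a) If $i<r$, take a cycle of color $r$ with vertex set $D_{r,r}$. In color $r$, this set has minimum degree at least $\delta|D_{r,r}|/2$, and by Lemma~\ref{lem:typical}(i) only $O(K^{r-1})$ of its vertices have degree at most $|D_{r,r}|/2$. So the cycle exists by Theorem~\ref{thm:classic}(ii).

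(b) For $c\in[r-1]\setminus\{i-1,i\}$, put $B_c=(W_i\cap A_{c+1})\setminus A_c$. Split $B_c$ into as few sets of size at most $(1-\delta)K^c$ as possible, using one empty set if $B_c=\varnothing$, and apply Lemma~\ref{lem:maincycle} to each. By the first bound of Lemma~\ref{lem:balance}, this covers $B_c\cup F_c$ by at most $1+|W_i\cap A_{c+1}|/K^c+O(\delta)$ cycles.

For $c\le i-2$ we credit to the first of these cycles $(|D_{c,i}|-O(K^{i-2}))^+$ vertices of $N_i$ that it covers. To do this, we take for $H_i'$ the vertices of $H_i\cap N_i$ not credited before. In total $(y_i-o(1))K^{i-1}$ distinct vertices are credited.

(c) If $i\ge2$, apply Lemma~\ref{lem:maincycle} in color $i-1$ to a set of $\floor{(1-\delta)K^{i-1}}$ uncredited vertices of $N_i$. This is possible because $N_i\subseteq D_{i-1,i-1}$.

(d) If $i\ge2$, take the vertices of $W_i\cap A_1$ as singletons.

(e) If $i<r$, let $Z=V\setminus\bigcup_{c\le i+1}D_{c,i+1}$. For $i=r-1$ this set is empty. Otherwise $|Z|=O(K^i)$, since $Z\subseteq A_{i+1}$. Each vertex of $Z$ is joined to all but $r\delta|H_{i+1}|$ vertices of $H_{i+1}\setminus Z$ in the colors $i+2,\ldots,r$. Cover $Z$ by $r-i-1$ cycles in these colors, using Lemma~\ref{lem:oneside}.

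The number of cycles and the number of covered vertices of $N_i$ are as claimed. It remains to show that an uncovered vertex $v$ lies in $N_i$. The cycles in (a)--(c) cover $D_{c,r}$ for all $c\ne i$, so $v\in W_i$. Since $v$ lies in no $B_c$,
\begin{equation}\label{eq:descend}
 v\in A_{c+1}\ \Longrightarrow\ v\in A_c\qquad\bigl(c\in[r-1]\setminus\{i-1,i\}\bigr).
\end{equation}
If $v\in A_{i-1}$, then \eqref{eq:descend} gives $v\in A_1$, and $v$ is covered in (d). Thus $v\notin A_{i-1}$, which settles the case $i=r$. If $i<r$, then $v\in W_i\subseteq A_r$, and \eqref{eq:descend} gives $v\in A_{i+1}$. For $c<i$ we have $v\notin D_{c,i+1}$, because $F_c$ is covered. As $v\notin Z$, it follows that $v\in D_{i,i+1}$. Hence $v\in N_i$.
\end{proof}

\subsection{Exact packing between consecutive layers}

Put
\[
 a_i=r-2+x_i-y_i+(r-i-1)^++3C\delta,\qquad T_i=\prod_{j\le i}(K-a_j).
\]
The numbers $a_i$ are bounded, so $T_i=(1+o(1))K^i$.

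\begin{lemma}\label{lem:growth}
For every $i$ we have $|N_i|\ge T_i$.
\end{lemma}

\begin{proof}
We use induction on $i$. Let $u$ be the number of cycles given by Lemma~\ref{lem:omit}. If $i=1$, adding the vertices of $N_1$ as singletons completes a cover that misses color $1$. Therefore $|N_1|\ge K+1-u\ge K-a_1$.

Let $i\ge2$, and suppose that $|N_i|<T_i$. Delete $\ceil{(1+y_i-C\delta)K^{i-1}}$ covered vertices from $N_i$, and call the remaining set $B$. By induction there is a set $A\subseteq N_{i-1}$ of size $\ceil{T_{i-1}}$. Choose it with as many vertices in $H_{i-1}$ as possible. By \eqref{eq:sizes},
\[
 |A\mathbin{\triangle}H_{i-1}|=o(K^{i-1}),\qquad |B\mathbin{\triangle}H_i|=o(K^i).
\]
So, by \eqref{eq:area}, color $i-1$ has density $1-o(1)$ between the disjoint sets $A$ and $B$. Moreover $A\subseteq D_{i-1,i}$ and $B\subseteq D_{i-1,i-1}$. Thus Lemma~\ref{lem:packing} applies with $\alpha=\delta/2$ and covers $B$ by $\ceil{|B|/|A|}$ cycles of color $i-1$.

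This completes a cover that misses color $i$, so $|B|>(K-u)|A|$. Hence
\[
 |N_i|>(K-u)T_{i-1}+(1+y_i-C\delta)K^{i-1}
 \ge(K-u+1+y_i-2C\delta)T_{i-1}\ge T_i,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By Lemma~\ref{lem:balance},
\[
 \sum_{i=1}^ra_i\le r(r-2)+\binom r2+\binom{r-1}2+O(\delta)=2r(r-2)+1+O(\delta).
\]
Since $N_r$ and $N_{r-1}$ are disjoint, Lemma~\ref{lem:growth} gives
\[
 n\ge T_r+T_{r-1}=K^r-\Bigl(\sum_ia_i-1+o(1)\Bigr)K^{r-1}.
\]
As $\delta$ is arbitrarily small, the first assertion follows.

Now let $r=3$. Put $X=W_3\cap A_2$ and $\xi=|X|/K$. By \eqref{eq:area}, $e_1(H_2,A_2)\le(1+o(1))K^3$. The set $N_1\cap H_1\subseteq A_2\setminus X$ already contributes $(1-o(1))K^3$, so $e_1(H_2,X)=o(K^3)$. Thus all but $o(K)$ vertices $v\in X$ have $d_3(v,H_2)\ge(1-3\delta)|H_2|$.

If there are at least two such vertices, join them greedily through common neighbors in $N_2$. This gives a path $R$ of color $3$ with both ends in $X$ and with $(\xi-o(1))K$ vertices in $N_2$. The ends lie in $W_3$, so they have at least $(1-5\delta)|H_3|$ common neighbors of color $3$. In the graph of color $3$ on $D_{3,3}\setminus V(R)$, add a new vertex adjacent to these common neighbors. Theorem~\ref{thm:classic}(ii) still applies. Replacing the new vertex by $R$ gives a cycle containing $D_{3,3}\cup V(R)$.

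Use this cycle in part (a) of the proof of Lemma~\ref{lem:omit} for $i=2$, and credit its vertices in $N_2$. Then that lemma, and hence Lemma~\ref{lem:growth}, holds with $\xi$ in place of $y_2=0$. If $R$ was not constructed, this is true anyway, since then $\xi=o(1)$. The left side of \eqref{eq:level} for $j=2$ is exactly $\xi$, so the term $r-j=1$ is no longer needed there. The bound on $\sum_ia_i$ drops by one, which proves the second assertion.
\end{proof}

\subsection{From cycles to paths}

\begin{lemma}\label{lem:transfer}
For all $n\ge1$ we have $\pc_r(n)+1\le\cc_r(n+r)$.
\end{lemma}

\begin{proof}
Given a coloring of $K_n$, add vertices $s_1,\ldots,s_r$. Give color $c$ to the edges from $s_c$ to all old vertices and to $s_{c+1},\ldots,s_r$. For $c\ne i$, the only possible edge of color $c$ at $s_i$ is $s_is_c$.

Take a cycle cover that misses color $i$. A cycle of the cover containing $s_i$ is degenerate and has no old vertex. A cycle of color $c$ that has an old vertex contains no new vertex except possibly $s_c$, so its old vertices are spanned by a path of color $c$. We obtain a path cover of $K_n$ that misses color $i$ and has at least one member fewer.
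\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:three}]
Put $K=\cc_r(n)-1$, so that $K_n$ has a $K$-bad coloring. By Proposition~\ref{prop:upper}, $K\le n^{1/r}+2r-4+o(1)$, and $K\le n^{1/3}+5/3+o(1)$ if $r=3$. These are the upper bounds for $\cc_r(n)-1$. The lower bounds for $\pc_r(n)$ are Proposition~\ref{prop:lower} in Appendix~\ref{app:lower}. Since $(n\pm r)^{1/r}=n^{1/r}+o(1)$, Lemma~\ref{lem:transfer} gives the remaining bounds.
\end{proof}

\appendix

\section{The lower-bound coloring}\label{app:lower}

\begin{proposition}\label{prop:lower}
Let $\theta=1/3$ if $r=3$, and $\theta=2/r$ if $r\ge4$. For every $\varepsilon>0$ and all large $n$,
\[
 \pc_r(n)\ge\floor{n^{1/r}-\theta-\varepsilon}+2r-4 .
\]
\end{proposition}

Put $K=\floor{n^{1/r}-\theta-\varepsilon}+2r-5$. Define
\[
 m_1=\binom r2,\qquad m_3=r-2+2(r-4)^+,\qquad m_i=r-2+(r-i-1)^+\quad(i\ne1,3).
\]
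A direct calculation gives $\sum_im_i=r(2r-5-\theta)+3$. Put $b_1=K-m_1+1$ and, for $j\ge2$,
\[
 b_j=(K-m_j)(b_{j-1}+1)+\ceil{K^{j-5/4}},\qquad z_j=\floor{K^{j-2}(\log K)^j}.
\]
The vertex set consists of the following disjoint blocks. Each block has a color called its \emph{owner}.
\[
\begin{array}{llll}
\text{block}&\text{range}&\text{size}&\text{owner}\\ \hline
C_j&1\le j\le r&b_j&j\\
Z_{j,c}&2\le j<c\le r&z_j&j-1\\
X_{2,c}&4\le c\le r&b_1-z_2&3\\
X_{j,c}&3\le j<c\le r&b_{j-1}-z_j&1\\
E_j&3\le j<r&\lfloor K^{j-3/2}\rfloor&1
\end{array}
\]
We also put $X_{2,3}=\varnothing$. The total number of vertices is
\[
 b_r+b_{r-1}+O(K^{r-2})=K^r-\Bigl(\sum_im_i-3+o(1)\Bigr)K^{r-1}
 =(K-2r+5+\theta+o(1))^r\le n .
\]
Enlarge $C_r$ so that there are exactly $n$ vertices.

Order the vertices so that $C_1,\ldots,C_r$ appear in this order. Between $C_{j-1}$ and $C_j$ place first the blocks $Z_{j,c}$, then the blocks $X_{j,c}$, and then $E_j$. For $2\le j<c\le r$, let $G_{j,c}$ be the complete bipartite graph between $Z_{j,c}\cup X_{j,c}$ and $C_j$, and give its edges the color $c$. Every other edge is \emph{ordinary}, and its color is the owner of its earlier end.

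Each $G_{j,c}$ is a component in color $c$. Indeed, for fixed $c$ these graphs are vertex-disjoint. An ordinary edge at a vertex of $G_{j,c}$ has color at most $\max\{j,3\}$, which is less than $c$ unless $(j,c)=(2,3)$. The ordinary edges at vertices of $G_{2,3}$ have colors $1$ and $2$. Thus a nontrivial monochromatic path either lies in some $G_{j,c}$ or has only ordinary edges. In the second case we call it ordinary. Whenever we say that a path has a color or lies in $G_{j,c}$, the path is nontrivial.

We repeatedly use the fact that a path has at most $|N(I)|+1$ vertices in an independent set $I$. For $j\ge2$, call a path \emph{$j$-long} if it meets $C_j$ and either has color $j-1$ or lies in some $G_{j,c}$.

\begin{lemma}\label{lem:capacity}
Let $j\ge2$. A $j$-long path has at most $b_{j-1}+1+O(K^{j-5/2})$ vertices in $C_j$. Every other monochromatic path not of color $j$ has $O(K^{j-3/2})$ vertices in $C_j$.
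\end{lemma}

\begin{proof}
Edges inside $C_j$, and edges from $C_j$ to later vertices, have color $j$. The earlier vertices are those of $C_{j-1}$, those of the sets $Z_{j,c}\cup X_{j,c}$, each of size at most $b_{j-1}$, and $O(K^{j-3/2})$ others. Among these others, the owner $j-1$ occurs only when $j=4$, for the $O(K)$ vertices of the blocks $X_{2,c}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Suppose that at most $K$ monochromatic paths, none of color $i$, cover all vertices.

If $i=1$, every vertex of $C_1$ is a singleton of the cover, because all its edges have color $1$. We call the other paths \emph{spare}, and there are at most $K-b_1<m_1$ of them. If $i\ge2$, we call a path spare if it is not $i$-long. Again there are fewer than $m_i$ spare paths. Otherwise, by Lemma~\ref{lem:capacity}, at most
\[
 (K-m_i)(b_{i-1}+1)+O(K^{i-3/2})<b_i
\]
vertices of $C_i$ would be covered. We reach a contradiction by finding $m_i$ spare paths.

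\smallskip
\noindent\emph{Claim 1. For each $j\in[r]\setminus\{i-1,i\}$, some spare path is ordinary of color $j$.}

For $j\ge2$, a path that is not spare either misses $C_j$, or has color $i-1$ and is not $j$-long. For $j=1$, such a path misses $C_j$. So these paths together cover $o(K^j)$ vertices of $C_j$. The spare paths not of color $j$ cover $O(K^{j-1})$. Hence a spare path of color $j$ meets $C_j$. It is ordinary, since no graph $G_{j',j}$ meets $C_j$.

\smallskip
\noindent\emph{Claim 2. For each $c\ge i+2$, some spare path lies in $G_{i+1,c}$.}

Any path in $G_{i+1,c}$ is spare, so suppose that there is none. If $i=1$, the $z_2$ vertices of $Z_{2,c}$ must all be singletons, which gives too many spare paths.

Let $i\ge2$ and $I=C_i\cup Z_{i+1,c}$. Apart from edges of color $i$ and edges of $G_{i+1,c}$, every edge meeting $I$ has its other end before $C_i$. There are $O(K^{i-1})$ vertices before $C_i$, and $b_{i-1}+O(z_i)$ of them have owner $i-1$. Thus a spare path has $O(K^{i-1})$ vertices in $I$, and an $i$-long path has at most $b_{i-1}+O(z_i)$. It follows that $|I|\le Kb_{i-1}+O(Kz_i)$. But
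\[
 |I|=b_i+z_{i+1}\ge Kb_{i-1}-O(K^{i-1})+z_{i+1},
\]
and $z_{i+1}/(Kz_i)\to\infty$. This proves the claim.

\smallskip
If $i\ge2$, the two claims give $r-2+(r-i-1)^+$ distinct spare paths. This equals $m_i$ unless $i=3$ and $r\ge5$. Two cases remain.

\smallskip
\noindent\emph{Case $i=3$ and $r\ge5$.}
The set $Y=\bigcup_cX_{2,c}$ has $(r-3-o(1))K$ vertices. An edge meeting $Y$ and not of color $3$ either lies in some $G_{2,c}$, or has color $1$ and goes to $C_1\cup\bigcup_cZ_{2,c}$. So every path meeting $Y$ is spare and has at most $(1+o(1))K$ vertices in $Y$. Since singletons cover only $O(1)$ vertices of $Y$, at least $r-3$ spare paths have color $1$ or lie in a graph $G_{2,c}$. Claim~1 for $j\ge4$ gives $r-3$ further paths, and Claim~2 gives $r-4$ more. The total is $3r-10=m_3$.

\smallskip
\noindent\emph{Case $i=1$.}
For $3\le j<r$, put $Y_j=E_j\cup\bigcup_cX_{j,c}$. Only spare paths meet this set, and
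\[
 |Y_j|=(r-j)(b_{j-1}-z_j)+\floor{K^{j-3/2}}.
\]
An ordinary edge meeting $Y_j$ and not of color $1$ has its other end before $Y_j$. The vertices before $Y_j$ consist of $b_{j-1}+O(z_j)$ with owner $j-1$ and $O(K^{j-2})$ others. So an ordinary path of color $j-1$, or a path in a graph $G_{j,c}$, has at most $b_{j-1}+O(z_j)$ vertices in $Y_j$. Any other path has $O(z_j)$. Since $z_j=o(K^{j-3/2})$, there are at least $r-j+1$ paths of the first two kinds.

These families are disjoint for different $j$. Add the ordinary paths of colors $r-1$ and $r$ from Claim~1, and the $r-2$ paths from Claim~2. The total is
\[
 \sum_{j=3}^{r-1}(r-j+1)+2+(r-2)=\binom r2=m_1 .
\]
In every case we have a contradiction, so $\pc_r(n)\ge K+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} S.~Bessy and S.~Thomass\'e. Partitioning a graph into a cycle and an anticycle, a proof of Lehel's conjecture. \emph{J. Combin. Theory Ser. B}, 100:176--180, 2010.

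\bibitem{CC} Chen and Chen. Proof of the Erd\H{o}s--Gy\'arf\'as path cover conjecture for all orders, 2026, as cited in~\cite{LTY}.

\bibitem{EGa} P.~Erd\H{o}s and T.~Gallai. On maximal paths and circuits of graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 10:337--356, 1959.

\bibitem{EG} P.~Erd\H{o}s and A.~Gy\'arf\'as. Vertex covering with monochromatic paths. \emph{Math. Pannon.}, 6:7--10, 1995.

\bibitem{EGP} P.~Erd\H{o}s, A.~Gy\'arf\'as, and L.~Pyber. Vertex coverings by monochromatic cycles and trees. \emph{J. Combin. Theory Ser. B}, 51:90--95, 1991.

\bibitem{EM} M.~Eugster and F.~Mousset. Vertex covering with monochromatic pieces of few colours. \emph{Electron. J. Combin.}, 25(3):P3.33, 2018.

\bibitem{GG} L.~Gerencs\'er and A.~Gy\'arf\'as. On Ramsey-type problems. \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, 10:167--170, 1967.

\bibitem{GRSS} A.~Gy\'arf\'as, M.~Ruszink\'o, G.~N. S\'ark\"ozy, and E.~Szemer\'edi. One-sided coverings of colored complete bipartite graphs. In \emph{Topics in Discrete Mathematics}, pages 133--144. Springer, 2006.

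\bibitem{Ho} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{LTY} X.-C. Liu, J.~Teodomiro, and X.~Yang. Sharp same-color cycle covers in two-colored complete graphs. arXiv:2608.27331, 2026.

\bibitem{MM} J.~Moon and L.~Moser. On Hamiltonian bipartite graphs. \emph{Israel J. Math.}, 1:163--165, 1963.

\bibitem{PVW} A.~Pokrovskiy, L.~Versteegen, and E.~Williams. A proof of a conjecture of Erd\H{o}s and Gy\'arf\'as on monochromatic path covers. arXiv:2409.03623.

\bibitem{Po} L.~P\'osa. A theorem concerning Hamilton lines. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 7:225--226, 1962.

\end{thebibliography}

\end{document}
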